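\documentclass{amsart}
\usepackage{amssymb,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ball}{Ball}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A direct approach to noncommutative peak interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blecher's noncommutative peak interpolation theorem produces elements of an operator algebra which take a prescribed value on a closed projection and are dominated by a prescribed positive operator. We prove it from the theorems of Goldstine and Mazur by summing a geometric series. No $M$-ideals are used, nor any earlier interpolation result. Read's theorem on approximate identities and Hay's theorem on one-sided ideals then both follow from one special case of the argument.
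\end{abstract}

\maketitle

\section{Introduction}

\noindent By an operator algebra we mean a closed subalgebra $A$ of a $C^*$-algebra $B$. Peak interpolation began with the case $B = C(\Omega)$, for a compact Hausdorff space $\Omega$. Suppose that $E \subset \Omega$ is a closed set whose characteristic function lies in $A^{\perp\perp}$, and that $b \in A$ satisfies $|b| \leq h$ on $E$, where $h$ is continuous and strictly positive on $\Omega$. A theorem going back to Bishop (see \cite{Bish} and \cite[II.12.5]{Gam}) says that some $g \in A$ agrees with $b$ on $E$ and satisfies $|g| \leq h$ on all of $\Omega$.

For a general unital $C^*$-algebra $B$, sets are replaced by the projections of Akemann's noncommutative topology \cite{Ake}. A projection $p \in B^{**}$ is called {\em open} when some increasing net of positive elements of $B$ converges to it weak*, and then $q = 1-p$ is called {\em closed}. Agreement of $g$ with $b$ on $E$ now reads $gq = qg = bq$, and domination reads $g^*g \leq d$. Interpolation of this kind in nonselfadjoint algebras was initiated by Hay \cite{Hay}, and the exact analogue of the classical theorem was proved by Blecher \cite[Theorem 3.4]{B}. Two further results underlie the subject and its applications (see e.g.\ \cite{BHN,BRII}). These are Hay's description of the right ideals with a left contractive approximate identity \cite{Hay}, and Read's theorem that a contractive approximate identity can be chosen with $\Vert 1 - 2e_t \Vert \leq 1$ \cite{Read}.

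The shortest earlier proofs that we know run as follows. In \cite{B}, Hay's theorem is deduced from a distance formula and an approximate interpolation result \cite[Propositions 3.1 and 3.2]{Hay}. It is then used to build a subalgebra for which $q$ is central. The interpolation theorem follows from a criterion for $M$-ideals to pass to subspaces, the distance formula again, and the proximinality of $M$-ideals \cite{AE,HWW}. Read's theorem is proved in \cite{B} from proximinality, together with $n$th roots and von Neumann's inequality. Blecher and Ozawa \cite[Theorem 5.2]{BO} later obtained it, for a class of Banach algebras, from the strong proximinality of $M$-ideals.

Here we prove all three theorems by one argument, which uses none of these tools. Take $d = 1$. Given a contraction $x \in A$, we keep its corner $pxp$, erase the two off-diagonal corners, and write $bq$ in the remaining one. The resulting element $pxp + bq$ solves the interpolation problem in the second dual, and it is close to $x$ if $x$ was nearly a solution. The theorems of Goldstine and Mazur bring it back into $A$ with as small an error as we please, and we repeat. Since the off-diagonal corners are erased at each step, there is no need to make $q$ central.

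Successive approximation of this sort is classical. It is how one proves that $M$-ideals are proximinal \cite{AE,HWW}, and related Banach space treatments of closed ranges and of the Rudin--Carleson theorem are due to Ando \cite{Ando} and Roth \cite{Roth}. Our contribution is the observation that, when run with the map $x \mapsto pxp + bq$, it gives the noncommutative theorems directly. The reduction to $d = 1$ is the one used in \cite{Hay,B}. The idea of reaching Read's theorem by weak* approximation of $1-2p$ is found in \cite{BO}.

We end this section with notation and the standard facts that we need. If $K$ is a subset of a Banach space $Y$, then $\widetilde{K}$ is its weak* closure in $Y^{**}$. For a closed subspace $X$ we have $\widetilde{X} = X^{\perp\perp} \cong X^{**}$ and $Y \cap X^{\perp\perp} = X$. {\em Goldstine's theorem} says that the closed unit ball $\Ball(X)$ is weak* dense in $\Ball(X^{\perp\perp})$. {\em Mazur's theorem} says that a convex set has the same closure in the weak and norm topologies. Throughout, $B$ is a unital $C^*$-algebra, so that $B^{**}$ is a von Neumann algebra and its product is separately weak* continuous. It follows that if $A$ is a closed subalgebra of $B$ then $A^{\perp\perp}$ is an algebra, and if $J$ is a right (or two-sided) ideal of $A$ then $J^{\perp\perp}$ is such an ideal of $A^{\perp\perp}$. In particular $A^{\perp\perp}$ is an ideal in $(A^1)^{\perp\perp}$, where $A^1 = A + {\mathbb C} 1_B$. Projections are orthogonal, and `cai' stands for contractive approximate identity.

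\section{Peak interpolation}

We begin with a familiar use of Mazur's theorem (compare \cite[Lemma 1.1]{BO}).

\begin{lemma} \label{mazur}
Let $K, L, M$ be convex subsets of a Banach space $Y$ such that $\widetilde{K} \cap \widetilde{L} \cap \widetilde{M} \neq \emptyset$. Then for every $\epsilon > 0$ there is an $x \in K$ with $\dist(x,L) < \epsilon$ and $\dist(x,M) < \epsilon$.
\end{lemma}

\begin{proof}
Let $z$ be a common point of the three closures. Choose nets $(k_t)$, $(l_t)$, $(m_t)$ in $K$, $L$, $M$ converging weak* to $z$, all indexed by the weak* neighbourhoods of $z$. Then $(k_t - l_t, k_t - m_t) \to 0$ weakly in $Y \oplus Y$. So $0$ is in the weak closure, and hence the norm closure, of the convex set $\{ (k-l, k-m) : k \in K,\, l \in L,\, m \in M \}$.
\end{proof}

The next result is interpolation with $d = 1$. We state it for subspaces, since this will allow us to absorb a general $d$. Its last assertion is needed only in Section 3.

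\begin{theorem} \label{ball}
Let $X$ be a closed subspace of $B$, and let $q \in B^{**}$ be a closed projection such that $pXp \subset X^{\perp\perp}$, where $p = 1-q$. Let $b \in B$ commute with $q$, and suppose that $bq \in \Ball(X^{\perp\perp})$. Then there is a $g \in \Ball(X)$ with $gq = qg = bq$. Moreover, for each $x \in \Ball(X)$, the element $pxp + bq$ is a weak* limit of such elements $g$.
\end{theorem}

\begin{proof}
Consider the closed convex sets
$$K = \Ball(X), \qquad L = \{ y \in B : yq = qy = bq \},$$
and note that $b \in L$. We are looking for a point of $K \cap L$. For $x \in B$ put
$$\Phi(x) = pxp + bq = b + p(x-b)p \in B^{**} .$$
We claim that
\begin{equation} \label{key}
\Phi(x) \in \widetilde{K} \cap \widetilde{L} \quad \text{and} \quad \Vert x - \Phi(x) \Vert \leq 2 \dist(x,L), \qquad x \in K .
\end{equation}
First, $\Phi(x)$ lies in $X^{\perp\perp}$ by hypothesis. It is block diagonal with contractive blocks $pxp$ and $bq = qbq$, so it is a contraction. Thus $\Phi(x) \in \widetilde{K}$ by Goldstine's theorem. Second, let $(u_t)$ be a net of positive elements of $B$ increasing to $p$. Since $0 \leq u_t \leq p$ we have $u_t q = q u_t = 0$, so that $b + u_s (x-b) u_t \in L$. Taking weak* limits, in $s$ and then in $t$, gives $\Phi(x) \in \widetilde{L}$. Third, every $y \in L$ satisfies $y = pyp + bq$, and hence $x - \Phi(x) = (x-y) - p(x-y)p$. This has norm at most $2 \Vert x-y \Vert$, which proves \eqref{key}.

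Now start from any $x_0 \in K$ and any $\epsilon > \dist(x_0,L)$. Suppose that $x_n \in K$ has been found with $\dist(x_n,L) < 2^{-n} \epsilon$, and let $M$ be the closed ball in $B$ with centre $x_n$ and radius $2^{1-n} \epsilon$. By \eqref{key} and Goldstine's theorem, $\Phi(x_n) \in \widetilde{K} \cap \widetilde{L} \cap \widetilde{M}$. So Lemma \ref{mazur} gives an $x_{n+1} \in K$ whose distances to $L$ and to $M$ are less than $2^{-n-1} \epsilon$. In particular
$$\Vert x_{n+1} - x_n \Vert \leq 2^{1-n} \epsilon + 2^{-n-1} \epsilon = 5 \cdot 2^{-n-1} \epsilon .$$
Hence $(x_n)$ converges in norm to some $g \in K \cap L$, and $\Vert g - x_0 \Vert \leq 5 \epsilon$.

For the last assertion, let $x \in K$, let $U$ be a convex weak* neighbourhood of $\Phi(x)$, and let $\epsilon > 0$. By \eqref{key}, $\Phi(x)$ is in the weak* closures of both $K \cap U$ and $L$. By Lemma \ref{mazur} (with $M = B$) we may therefore start the iteration at a point $x_0 \in K \cap U$ with $\dist(x_0,L) < \epsilon$. Thus $K \cap L$ meets $U + 5\epsilon \Ball(B^{**})$, and every weak* neighbourhood of $\Phi(x)$ contains a set of this form.
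\end{proof}

The case $b \in A$ of the following is \cite[Theorem 3.4]{B}. No identity or approximate identity is assumed in $A$.

\begin{theorem}[Blecher's peak interpolation theorem] \label{peak}
Let $A$ be a closed subalgebra of $B$, and let $q \in B^{**}$ be a closed projection belonging to $(A^1)^{\perp\perp}$. Let $b \in A$, or more generally let $b \in B$ with $bq \in A^{\perp\perp}$, and let $d \in B$ be positive and invertible. If $b$ and $d$ commute with $q$, and $q b^* b q \leq qd$, then some $g \in A$ satisfies
$$gq = qg = bq \quad \text{and} \quad g^* g \leq d .$$
\end{theorem}

\begin{proof}
Both $q$ and $p = 1-q$ lie in $(A^1)^{\perp\perp}$, in which $A^{\perp\perp}$ is an ideal. So $pAp \subset A^{\perp\perp}$, and $bq \in A^{\perp\perp}$ is automatic when $b \in A$.

Put $f = d^{-1/2}$, which commutes with $q$. Then $X = Af$ is a closed subspace of $B$, and $A^{\perp\perp} f \subset X^{\perp\perp}$. Hence $pXp = (pAp) f \subset X^{\perp\perp}$. The element $bf$ commutes with $q$, and $bfq = bqf$ lies in $X^{\perp\perp}$. It is a contraction because
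$$(bqf)^* (bqf) = f (q b^* b q) f \leq f q d f = q .$$
Theorem \ref{ball}, applied to $X$ and $bf$, gives a $g \in A$ with $\Vert gf \Vert \leq 1$ and $gfq = qgf = bfq$. The equations give $gq = qg = bq$ on cancelling $f$. The inequality says that $f g^* g f \leq 1$, that is, $g^* g \leq d$.
\end{proof}

Taking $B = C(\Omega)$, $q = \chi_E$ and $d = h^2$, we recover the classical theorem described in the introduction.

\medskip

{\sc Remark.} Suppose that $1_B \in A$, and that $q$ is a closed projection with $qB \subset A^{\perp\perp}$. Then $q \in A^{\perp\perp}$, and $bq \in A^{\perp\perp}$ for every $b \in B$ commuting with $q$. So Theorem \ref{peak} interpolates all such $b$ which satisfy $q b^* b q \leq qd$. This was proved under various extra hypotheses in \cite{B2}, and the general case was left open in the third closing remark there. For later work on these projections see \cite{BC}.

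\section{Read's theorem and Hay's theorem}

Both theorems come from the case $b = 1$, $x = -1$ of Theorem \ref{ball}.

\begin{corollary} \label{approx}
Let $A$ be a closed subalgebra of $B$, and let $p \in B^{**}$ be an open projection belonging to $A^{\perp\perp}$. Then $p$ is in the weak* closure of
$$S = \{ e \in A : e = pep, \ \Vert 1 - 2e \Vert \leq 1 \} \subset \Ball(A) .$$
Also, there is a net $(e_t)$ in $S$ such that, for $a \in A$, we have $\Vert e_t a - a \Vert \to 0$ if $pa = a$, and $\Vert a e_t - a \Vert \to 0$ if $ap = a$.
\end{corollary}

\begin{proof}
Let $q = 1-p$. Since $p$ and $q$ lie in the algebra $(A^1)^{\perp\perp}$, Theorem \ref{ball} applies with $X = A^1$, $b = 1$ and $x = -1$. It shows that $q - p = 1 - 2p$ is the weak* limit of a net $(g_s)$ in $\Ball(A^1)$ with $g_s q = q g_s = q$. Put $v_s = \frac{1}{2}(1 - g_s)$. Then $v_s \to p$ weak*, and $v_s q = q v_s = 0$. Thus $v_s = p v_s p$, which lies in the ideal $A^{\perp\perp}$, and so in $B \cap A^{\perp\perp} = A$. Hence $v_s \in S$.

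The rest is the usual convexity argument. Let $a_1, \dots, a_m, c_1, \dots, c_n \in A$ satisfy $p a_i = a_i$ and $c_j p = c_j$. Then $v_s a_i \to a_i$ and $c_j v_s \to c_j$ weakly. By Mazur's theorem, $0$ is in the norm closure of the convex set
$$\{ (e a_1 - a_1, \dots, e a_m - a_m, c_1 e - c_1, \dots, c_n e - c_n) : e \in S \} .$$
Choosing an $e \in S$ for each such finite family and each tolerance $\epsilon > 0$ gives the required net.
\end{proof}

The open projections to which we apply this are supplied by a well known lemma (see e.g.\ \cite{Hay}), whose proof we include.

\begin{lemma} \label{open}
Let $J$ be a closed subalgebra of $B$ with a left cai, and let $p \in J^{\perp\perp}$ be a weak* cluster point of that net. Then $p$ is an open projection, and $pa = a$ for all $a \in J$. If the cai is two-sided then also $ap = a$.
\end{lemma}

\begin{proof}
The equations follow from separate weak* continuity, which also gives $pz = z$ for $z \in J^{\perp\perp}$. So $p$ is a contractive idempotent, and hence a projection. The closed right ideal $R = \{ x \in B : px = x \}$ contains $J$, so that $p \in R^{\perp\perp}$. Like any closed right ideal of a $C^*$-algebra, $R$ contains an increasing net of positive contractions which is a left approximate identity for it \cite[Theorem 3.1.2]{Mur}. The weak* limit $r$ of this net satisfies $pr = r$, and $rz = z$ for $z \in R^{\perp\perp}$. Thus $r = r^* = rp = p$, and $p$ is open.
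\end{proof}

\begin{theorem}[Read's theorem]
Every operator algebra $A$ with a cai has a cai $(e_t)$ such that $\Vert 1 - 2 e_t \Vert \leq 1$ and ${\rm Re} \, e_t \geq 0$ for all $t$.
\end{theorem}

\begin{proof}
View $A$ inside $B = B(H)$, with $1 = I_H$. Lemma \ref{open} gives an open projection $p \in A^{\perp\perp}$ with $pa = ap = a$ for all $a \in A$. The net in Corollary \ref{approx} is then a cai for $A$ with $\Vert 1 - 2e_t \Vert \leq 1$. This inequality forces $1 - 2 \, {\rm Re} \, e_t \leq 1$.
\end{proof}

\begin{theorem}[Hay's theorem]
Let $A$ be a closed subalgebra of $B$. A closed right ideal $J$ of $A$ has a left cai if and only if $J = \{ a \in A : pa = a \}$ for some open projection $p \in B^{**}$ belonging to $A^{\perp\perp}$. In that case $J^{\perp\perp} = p A^{\perp\perp}$.
\end{theorem}

\begin{proof}
If $J$ has the stated form then it contains the set $S$ of Corollary \ref{approx}. So $J$ has a left cai, and $p \in J^{\perp\perp}$. Conversely, if $J$ has a left cai then Lemma \ref{open} gives an open projection $p \in J^{\perp\perp}$ with $pa = a$ for all $a \in J$.

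In either case $J^{\perp\perp}$ is a right ideal of $A^{\perp\perp}$ which contains $p$ as a left identity. Therefore
$$J^{\perp\perp} = p J^{\perp\perp} \subset p A^{\perp\perp} \subset J^{\perp\perp} .$$
So $J^{\perp\perp} = p A^{\perp\perp}$, and intersecting with $A$ gives $J = \{ a \in A : pa = a \}$.
\end{proof}

\end{document}
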